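\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\veps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\tp}{{}^t\!}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}

\begin{document}

\title[Exterior and symmetric square $\veps$--factors]{A short proof that the local Langlands correspondence preserves exterior and symmetric square $\veps$--factors}
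\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cogdell, Shahidi and Tsai proved that the local Langlands correspondence for $GL_n$ over a $p$--adic field matches the exterior and symmetric square $\veps$--factors of the Langlands--Shahidi method with Artin factors. Most of their proof is an analysis of partial Bessel functions, needed to show stability under highly ramified twists. We give a proof, for all $n$ and all $p$, without Bessel functions. We write the inverse of the local coefficient as an integral of a Whittaker function over symmetric matrices. After a ramified twist, orthogonality of characters confines the integral to a neighborhood of one explicit point, where only the central character matters. This gives stability for all generic representations, with an explicit bound on the conductor. One global comparison then proves the theorem, with no induction on $n$.
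\end{abstract}

\maketitle

\section{Introduction}

The constant in the functional equation of an Artin $L$--function is a product of local constants. This was shown by Langlands, following work of Dwork, and again by Deligne \cite{De}. Deligne's proof rests on \emph{stability}: once a local representation is twisted by a very ramified character, its local constant remembers only its dimension and determinant. A global twist can therefore remove the unwanted places from a functional equation and isolate a single one.

The same device serves to compare Artin factors with factors defined by harmonic analysis. Let $F$ be a finite extension of $\mathbb Q_p$ and $\psi$ a non-trivial additive character of $F$. Write $\rho\mapsto\pi(\rho)$ for the local Langlands correspondence \cite{HT,He00}, which by construction preserves the local factors of pairs. For $R=\Lambda^2$ and $R=\Sym^2$, Shahidi \cite{Sh90} defined factors $L(s,\pi,R)$ and $\veps(s,\pi,R,\psi)$ for every irreducible admissible representation $\pi$ of $GL_n(F)$. We give a new proof of the following theorem of Cogdell, Shahidi and Tsai \cite{CST}.

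\begin{thm}\label{main}
Let $\rho$ be a continuous Frobenius-semisimple $n$--dimensional representation of the Weil--Deligne group $W'_F$, and let $R$ be $\Lambda^2$ or $\Sym^2$. Then
\[
\veps(s,\pi(\rho),R,\psi)=\veps(s,R\rho,\psi)
\quad\text{and}\quad
L(s,\pi(\rho),R)=L(s,R\rho).
\]
\end{thm}

Henniart \cite{He10} had earlier proved the second identity, and the first up to a root of unity. The hard step in \cite{CST} is the stability of the exterior square $\gamma$--factor for supercuspidal representations. It starts from Shahidi's expression of a local coefficient as a Mellin transform of a partial Bessel function \cite{Sh02}, and expands that function one Bruhat cell at a time, adapting the theory of germs of Jacquet and Ye \cite{JY}. This compares supercuspidal representations only with each other. To reach the Artin factors one then needs a base point, which is produced by a globalization and an induction on $n$. A second globalization removes the twist. Later work on the Asai, twisted square and exterior cube factors \cite{Shk,She,DS} uses the same Bessel function method.

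We replace that analysis by a direct proof of the following statement. Let $\fo$ be the ring of integers of $F$, $\fp=\varpi\fo$ its maximal ideal and $q=|\fo/\fp|$. For $r\geq1$ put $K_r=1+M_n(\fp^r)$. Let $a(\chi)$ be the conductor exponent of a character $\chi$ of $F^\times$, and set
\[
\Gamma(s,\pi,\psi)=\gamma(s,\pi,\psi)\,\gamma(2s,\pi,\Lambda^2,\psi),
\]
where $\gamma(s,\pi,\psi)$ is the standard $\gamma$--factor.

\begin{prop}[Analytic stability]\label{stab}
Let $\pi$ and $\pi'$ be irreducible generic representations of $GL_n(F)$ with the same central character, each having a non-zero $K_r$--fixed vector. If $a(\chi)\geq 2r+4\ord_F(2)$, then
\[
\Gamma(s,\pi\otimes\chi,\psi)=\Gamma(s,\pi'\otimes\chi,\psi).
\]
\end{prop}

The proof has two steps. First, $\Gamma$ is a local coefficient for the Siegel parabolic subgroup of $Sp_{2n}$. Unwinding the definition expresses its inverse as an integral, over symmetric matrices $Y$, of \emph{any} Whittaker function $W$ with $W(1)=1$. Second, we take $W$ to be an eigenfunction of $K_m$, where $m$ is half the conductor exponent of $\chi$. Under a small translation $Y\mapsto Y+S$ the integrand is then multiplied by a character of $S$, which depends on $Y$ through an invertible affine function of $Y^{-1}$. So there is just one critical point. It is given by Pascal's triangle, and near it $W$ is determined by $\chi$ and the central character.

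Since $\pi'$ may be a constituent of a principal series, whose factors are known, the base point, its globalization and the induction on $n$ are no longer needed. What we keep from \cite{CST} is the reduction to $\gamma$--factors and the final passage through monomial representations, which follows Harris \cite{Ha} and Henniart \cite{He00}. Both are written out below. We use no result of \cite{CST}, \cite{Sh02} or \cite{JY}, nor the main theorem of \cite{He10}.

The tools in the local argument have a history. Our integral is a simpler relative of the one in \cite{Sh02}, in which one does not pass to a space of orbits. Mao and Wan \cite{MW} use a similar truncated integral for an orthogonal group. The eigenfunctions are a form of Howe vectors \cite{Ba}, which have been applied to the stability of other $\gamma$--factors, for example in \cite{Zh}. Our choice of their level was suggested by the localized vectors of Nelson and Venkatesh \cite{NV}. The translation argument is a matrix version of the classical evaluation of Gauss sums behind Deligne's stability. Explicit conductor bounds are known for Artin factors \cite{DH} and for standard $\gamma$--factors \cite{SW}.

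Sections \ref{red} and \ref{glob} deduce Theorem \ref{main} from Proposition \ref{stab}. Sections \ref{one} and \ref{two}, which are purely local, prove the proposition.

\section{Reduction to $\gamma$--factors}\label{red}

\subsection{Standard properties}\label{facts}
We view a character of $F^\times$ as a character of $W_F$ by class field theory, and of $GL_n(F)$ through the determinant. The local Langlands correspondence respects twists, duals and the Langlands classification, and the central character $\omega_{\pi(\rho)}$ is $\det\rho$. If the representation of $W_F$ underlying $\rho$ is the sum of irreducibles $\rho_1,\dots,\rho_t$, then $\pi(\rho)$ has supercuspidal support $\pi(\rho_1),\dots,\pi(\rho_t)$. The factors of pairs that it preserves agree with those of the Langlands--Shahidi method \cite{Sh84}.

On both sides the three local factors are related by
\begin{equation}\label{gle}
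\gamma(s)=\veps(s)\,L^\vee(1-s)/L(s),
\end{equation}
where $L^\vee$ is the $L$--factor of the dual. We use the following properties of the analytic factors; see \cite[Theorem 3.5 and \S7]{Sh90} and \cite{ShB}.

\begin{enumerate}
\item[(A1)] \emph{Multiplicativity.} If $\pi$ has supercuspidal support $\pi_1,\dots,\pi_t$, then
\[
\gamma(s,\pi,R,\psi)=\prod_i\gamma(s,\pi_i,R,\psi)\prod_{i<j}\gamma(s,\pi_i\times\pi_j,\psi).
\]
The exterior square factor of a representation of $GL_1(F)$ is $1$.

\item[(A2)] \emph{Elementary twists.} We have $\gamma(s,\pi\otimes|\cdot|^z,R,\psi)=\gamma(s+2z,\pi,R,\psi)$. Replacing $\psi(x)$ by $\psi(bx)$ multiplies $\gamma(s,\pi,\psi)$ and $\gamma(s,\pi,\Lambda^2,\psi)$ respectively by
\[
\omega_\pi(b)|b|^{n(s-1/2)}\quad\text{and}\quad\omega_\pi(b)^{n-1}|b|^{\binom n2(s-1/2)}
\]
(see also \cite[\S2]{He10}).

\item[(A3)] \emph{Functional equation.} Let $\bF$ be a number field, $\Pi$ a unitary cuspidal representation of $GL_n(\bA_\bF)$ and $\Psi$ a non-trivial character of $\bF\backslash\bA_\bF$. For every large enough finite set $S$ of places,
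\[
L^S(s,\Pi,\Lambda^2)=L^S(1-s,\widetilde\Pi,\Lambda^2)\prod_{v\in S}\gamma(s,\Pi_v,\Lambda^2,\Psi_v).
\]
Here $L^S$ is formed from the Satake parameters. The $\gamma$--factors at the archimedean places are the Artin factors \cite{Sh85}.

\item[(A4)] \emph{Factorization} \cite{Sh92}. We have
\[
\gamma(s,\pi\times\pi,\psi)=\gamma(s,\pi,\Lambda^2,\psi)\,\gamma(s,\pi,\Sym^2,\psi).
\]
\end{enumerate}

An Artin $\gamma$--factor depends only on the underlying representation of $W_F$. The Artin factors satisfy the analogues of (A1)--(A4), with a representation of the global Weil group in place of $\Pi$ \cite{De,Ta}. They also satisfy Deligne's stability \cite[Lemme 4.16]{De}:

\begin{enumerate}
\item[(D)] If two representations $V,V'$ of $W_F$ have the same dimension and determinant, then $\gamma(s,V\otimes\chi,\psi)=\gamma(s,V'\otimes\chi,\psi)$ whenever $a(\chi)$ is large enough.
\end{enumerate}

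\subsection{The reduction}
It suffices to prove one identity.

\begin{thm}\label{gamma}
For every $\rho$ as in Theorem \ref{main},
\[
\gamma(s,\pi(\rho),\Lambda^2,\psi)=\gamma(s,\Lambda^2\rho,\psi).
\]
\end{thm}

\begin{proof}[Proof that Theorem \ref{gamma} implies Theorem \ref{main}]
By (A4) the $\gamma$--factors agree for $\Sym^2$ as well. Let $\pi=\pi(\rho)$.

Suppose $\pi$ is tempered. Viewed as representations of $W_F\times SL_2(\bC)$, both $\rho$ and $R\rho$ are bounded on $W_F$. So the poles of $L(s,R\rho)$ lie in $\re s\leq0$, those of $L(1-s,R\rho^\vee)$ lie in $\re s\geq1$, and there is no cancellation in \eqref{gle}. Thus $L(s,R\rho)^{-1}$ is the polynomial in $q^{-s}$ with constant term $1$ that has the same zeros as the $\gamma$--factor, with multiplicity. This is the definition of $L(s,\pi,R)^{-1}$ in \cite[\S7]{Sh90}. The same applies to the duals, and \eqref{gle} gives the equality of $\veps$--factors.

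In general $\rho=\bigoplus_i\rho_i\otimes|\cdot|^{z_i}$, where the $\pi_i=\pi(\rho_i)$ are tempered and $\pi$ is the Langlands quotient attached to the $\pi_i\otimes|\cdot|^{z_i}$. By definition \cite[\S7]{Sh90},
\[
L(s,\pi,R)=\prod_iL(s+2z_i,\pi_i,R)\prod_{i<j}L(s+z_i+z_j,\pi_i\times\pi_j),
\]
and likewise for $\veps$. The Artin factors obey the same formulas, because $R(V\oplus V')=RV\oplus RV'\oplus(V\otimes V')$.
\end{proof}

\section{Proof of the equality of $\gamma$--factors}\label{glob}

In this section we assume Proposition \ref{stab}. For $\rho$ as above, over any $p$--adic field, put
\[
\delta(\rho)=\frac{\gamma(s,\pi(\rho),\Lambda^2,\psi)}{\gamma(s,\Lambda^2\rho,\psi)}\in\bC(q^{-s})^\times .
\]
By (A2), $\delta(\rho)$ is independent of $\psi$, and the condition $\delta(\rho)=1$ is unaffected by unramified twists. The factors of pairs in (A1) cancel against their Artin counterparts. Hence
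\begin{equation}\label{add}
\delta(\rho)=\delta(\rho_1)\cdots\delta(\rho_t),
\end{equation}
where the $\rho_i$ are the irreducible summands of the underlying representation of $W_F$. In particular $\delta(\rho)=1$ if all the $\rho_i$ are characters.

\subsection{Stable equality}

\begin{prop}[Stable equality]\label{steq}
Let $\rho$ be a semisimple representation of $W_F$. Then $\delta(\rho\otimes\chi)=1$ whenever $a(\chi)$ is large enough.
\end{prop}

\begin{proof}
By \eqref{add} we may assume that $\rho$ is irreducible. Then $\pi=\pi(\rho)$ is supercuspidal, hence generic. Let $\pi'$ be the generic constituent of the principal series of $GL_n(F)$ induced from $(\omega_\pi,1,\dots,1)$, and let $\rho'$ be its parameter. Then $\det\rho'=\det\rho$, and $\delta(\rho'\otimes\chi)=1$ for all $\chi$.

Let $a(\chi)$ be large. By (D) and the local Langlands correspondence, $\pi\otimes\chi$ and $\pi'\otimes\chi$ have the same standard $\gamma$--factor. By Proposition \ref{stab} they therefore have the same exterior square $\gamma$--factor.

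On the Artin side, $\Lambda^2(\rho\otimes\chi)=\Lambda^2\rho\otimes\chi^2$ and $\det\Lambda^2\rho=(\det\rho)^{n-1}$, and likewise for $\rho'$. Also $a(\chi^2)=a(\chi)-\ord_F(2)$ for large $a(\chi)$. So (D) shows that $\Lambda^2(\rho\otimes\chi)$ and $\Lambda^2(\rho'\otimes\chi)$ have the same $\gamma$--factor. Thus $\delta(\rho\otimes\chi)=\delta(\rho'\otimes\chi)=1$.
\end{proof}

\subsection{Monomial representations}
Call a representation \emph{monomial} if it has the form $\Ind_{W_L}^{W_F}\mu$, with $L/F$ finite and $\mu$ a character of finite order. We quote the following result from the construction of the local Langlands correspondence. It is Harris's non-Galois automorphic induction \cite{Ha}, in the form given by Henniart \cite{He00,He01}; see also \cite[\S VII.2]{HT}.

\begin{thm}[Harris, Henniart]\label{HH}
Let $\rho$ be a monomial representation of $W_F$ of dimension $n$. There exist a number field $\bF$, a place $v_0$ with $\bF_{v_0}\simeq F$, a continuous unitary $n$--dimensional representation $\Sigma$ of $W_\bF$, and a unitary cuspidal representation $\Pi$ of $GL_n(\bA_\bF)$, such that $\Sigma_{v_0}$ is an unramified twist of $\rho$ and $\Pi_v=\pi(\Sigma_v)$ at every place $v$.
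\end{thm}

\begin{lemma}[Equality for monomial representations]\label{mono}
If $\rho$ is monomial, then $\delta(\rho)=1$.
\end{lemma}

\begin{proof}
Take $\bF,v_0,\Sigma,\Pi$ as in Theorem \ref{HH}. Let $T$ be the finite set of finite places $v\neq v_0$ at which $\Sigma$ ramifies. The compact group $\prod_{v\in T\cup\{v_0\}}\fo_v^\times$ embeds in the idele class group, so each of its characters extends to a unitary idele class character. Hence there is such a character $\eta$ which is unramified at $v_0$, and so ramified at each $v\in T$ that Proposition \ref{steq} gives $\delta(\Sigma_v\otimes\eta_v)=1$. At the remaining finite places $v\neq v_0$, the representation $\Sigma_v\otimes\eta_v$ is a sum of characters, so again $\delta(\Sigma_v\otimes\eta_v)=1$.

Compare the functional equation (A3) for $\Pi\otimes\eta$ with that for $\Lambda^2(\Sigma\otimes\eta)$, taking $S$ to contain $v_0$. The partial $L$--functions and the archimedean factors agree. Therefore
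\[
1=\prod_{v\in S,\ v<\infty}\delta(\Sigma_v\otimes\eta_v)=\delta(\Sigma_{v_0}\otimes\eta_{v_0}).
\]
Since $\Sigma_{v_0}\otimes\eta_{v_0}$ is an unramified twist of $\rho$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{gamma}}
By \eqref{add} we may assume that $\rho$ is an irreducible representation of $W_F$. After an unramified twist it has finite image \cite[\S2.2]{Ta}. By Brauer's theorem $\rho\oplus\sigma\simeq\sigma'$, where $\sigma$ and $\sigma'$ are direct sums of monomial representations. Lemma \ref{mono} and \eqref{add} give $\delta(\rho)=1$. \qed

\section{Analytic stability I: an integral over symmetric matrices}\label{one}

\subsection{Preliminaries}
Let $G=GL_n(F)$, and let $U$ be its upper triangular unipotent subgroup, with the character $\psi(u)=\psi(\sum_iu_{i,i+1})$. Let $\cS$ be the space of symmetric matrices in $M_n(F)$, with a fixed Haar measure. Write $\|X\|=\max_{i,j}|X_{ij}|$, and let $E_{ij}$ be the elementary matrices.

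Put $e=\sum_iE_{i,i+1}$, and let $J$ be the antidiagonal matrix with $J_{n+1-j,j}=(-1)^{j-1}$. Then
\begin{equation}\label{J}
\tp J=J^{-1}=(-1)^{n-1}J,\qquad J\,\tp e\,J^{-1}=-e.
\end{equation}
The involution $g^*=J\,\tp g^{-1}J^{-1}$ of $G$ preserves $U$, its character $\psi$, and each $K_r$.

In the symplectic group $H=Sp_{2n}(F)$ of the form $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, put
\[
\mm(g)=\bpm g&0\\0&\tp g^{-1}\epm,\qquad
\nn(X)=\bpm 1&X\\0&1\epm,\qquad
w=\bpm 0&-J\\J&0\epm
\]
for $g\in G$ and $X\in\cS$. We have
\begin{equation}\label{conj}
\mm(g)\nn(X)\mm(g)^{-1}=\nn(gX\,\tp g),\qquad w\,\mm(g)\,w^{-1}=\mm(g^*).
\end{equation}
For invertible $Y\in\cS$ we also have
\begin{equation}\label{bruhat}
w\,\nn(J^{-1}Y^{-1}J)\,w=\nn(-Y)\,\mm(YJ)\,w\,\nn(-Y),
\end{equation}
since both sides equal $(-1)^{n-1}\left(\begin{smallmatrix}-1&0\\Y^{-1}&-1\end{smallmatrix}\right)$.

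The Siegel parabolic subgroup is $P=\nn(\cS)\mm(G)$. The maximal unipotent subgroup $U_H=\nn(\cS)\mm(U)$ carries the generic character $\psi(\nn(X)\mm(u))=\psi(X_{nn})\psi(u)$.

\subsection{The local coefficient}
Let $(\pi,V)$ be an irreducible generic representation of $G$, with $\psi$--Whittaker functional $\ell\neq0$ and Whittaker model $\cW(\pi,\psi)$. Then $\ell$ is also a Whittaker functional for $\pi^*(g)=\pi(g^*)$. Let $I(s,\pi)$ be the space of smooth functions $f:H\to V$ with
\[
f(\nn(X)\mm(g)h)=|\det g|^{s+\frac{n+1}2}\,\pi(g)f(h).
\]
For $\re s$ large, the intertwining operator $A:I(s,\pi)\to I(-s,\pi^*)$ is
\[
Af(h)=\int_\cS f(w\,\nn(X)h)\,dX.
\]
The integral converges absolutely after pairing with any vector of $\widetilde\pi$.

We recall the theorem of Rodier \cite{Ro} and Casselman--Shalika \cite[\S\S1--2]{CS} on Whittaker functionals of induced representations. Let $I^\circ\subset I(s,\pi)$ consist of the functions supported in the open cell $Pw\,\nn(\cS)$. For these, $Z\mapsto f(w\,\nn(Z))$ has compact support. The theorem says that the $(U_H,\psi)$--coinvariants of $I(s,\pi)/I^\circ$ vanish. Equivalently, the average of any $f$ against $\psi^{-1}$ over a large enough compact open subgroup of $U_H$ lies in $I^\circ$. Consequently
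\[
\lambda(f)=\int_\cS\ell\big(f(w\,\nn(Z))\big)\,\psi(-Z_{nn})\,dZ\qquad(f\in I^\circ)
\]
extends uniquely to a Whittaker functional $\lambda$ on $I(s,\pi)$. We use the same letter for the functional on $I(-s,\pi^*)$.

The local coefficient \cite{Sh81} is the non-zero rational function of $q^{-s}$ defined by
\begin{equation}\label{defC}
\lambda(f)=C(s,\pi,\psi)\,\lambda(Af).
\end{equation}
By the construction of the $\gamma$--factors \cite[Theorem 3.5]{Sh90},
\begin{equation}\label{CG}
C(s,\pi,\psi)=c\cdot\Gamma(s,\pi,\psi),
\end{equation}
where $c\neq0$ depends on $\pi$ only through $\omega_\pi$. The factor $c$ accounts for the choices of measure and of $w$. Indeed, any two representatives of this Weyl element that preserve $\psi$ on $\mm(U)$ differ by a central element of $\mm(G)$.

By \eqref{CG} and (A2), Proposition \ref{stab} follows if
\begin{equation}\label{goal}
C(s,\pi\otimes\chi,\psi)=C(s,\pi'\otimes\chi,\psi)
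\end{equation}
for $\re s$ large and for \emph{one} additive character $\psi$, which may depend on $\chi$.

Under other common conventions, $\widetilde\pi$ and $\psi^{-1}$ appear on the right of \eqref{CG}. This does not affect the reduction, since the hypotheses of Proposition \ref{stab} are preserved on passing to $\widetilde\pi$, $\widetilde\pi'$ and $\chi^{-1}$.

\subsection{An integral representation}
Let $\tau=\diag(\varpi^{1-n},\dots,\varpi^{-1},1)$, and for $\nu\geq0$ put
\[
\cL_\nu=\varpi^{-\nu}\tau^\nu\cS(\fo)\tau^\nu,\qquad U_\nu=\tau^\nu U(\fo)\tau^{-\nu}.
\]
The lattice $\cL_\nu$ contains $\cS(\fo)$ and is stable under $Z\mapsto uZ\,\tp u$ for $u\in U_\nu$. The compact open subgroups $\nn(\cL_\nu)\mm(U_\nu)$ increase with $\nu$ and exhaust $U_H$.

\begin{lemma}\label{pv}
For each $f\in I(s,\pi)$ and all large $\nu$,
\[
\lambda(f)=\int_{\cL_\nu}\ell\big(f(w\,\nn(Z))\big)\,\psi(-Z_{nn})\,dZ.
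\]
\end{lemma}

\begin{proof}
Call the right side $\lambda_\nu(f)$. By \eqref{conj} and a change of variables, $\lambda_\nu$ transforms by $\psi$ under $\nn(\cL_\nu)\mm(U_\nu)$. Choose $\nu_0$ so that the average $f^\circ$ of $f$ against $\psi^{-1}$ over $\nn(\cL_{\nu_0})\mm(U_{\nu_0})$ lies in $I^\circ$. For large $\nu\geq\nu_0$ we get $\lambda(f)=\lambda(f^\circ)=\lambda_\nu(f^\circ)=\lambda_\nu(f)$.
\end{proof}

Define compact open subsets of $\cS\cap G$ by
\[
\Omega_{\nu,\kappa}=\{Y\in\cL_\nu\cap G:\ \|Y^{-1}\|\leq q^\kappa\}.
\]

\begin{prop}[Integral representation]\label{intrep}
Let $W\in\cW(\pi,\psi)$ satisfy $W(1)=1$, and fix $s$ with $\re s$ large. For all large $\nu$,
\[
C(s,\pi,\psi)^{-1}=\lim_{\kappa\to\infty}\int_{\Omega_{\nu,\kappa}}W(YJ)\,\psi(-Y_{nn})\,|\det Y|^{s-\frac{n+1}2}\,dY.
\]
\end{prop}

\begin{proof}
Write $W(g)=\ell(\pi(g)v)$. Choose $\phi\in C_c^\infty(\cS)$, supported in $\cS(\fo)$, with $\int\phi(Z)\psi(-Z_{nn})\,dZ=1$. Define $f\in I^\circ$ by $f(w\,\nn(Z))=\phi(Z)v$. Then $\lambda(f)=1$. By \eqref{defC} and Lemma \ref{pv} applied to $Af$, for large $\nu$ we have
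\begin{equation}\label{first}
C(s,\pi,\psi)^{-1}=\int_{\cL_\nu}\ell\big(Af(w\,\nn(Z))\big)\,\psi(-Z_{nn})\,dZ.
\end{equation}

Let $A_\kappa f(h)$ be the integral defining $Af(h)$, restricted to $\|X\|\leq q^\kappa$. Given $h$, choose $t\geq1$ so that $x\mapsto f(xh)$ is right invariant under $\mm(K_t)$. By \eqref{conj}, the vector $Af(h)$ and all the $A_\kappa f(h)$ lie in the finite-dimensional space $V^{K_t}$. On this space $\ell$ agrees with a vector of $\widetilde\pi$, so $\ell(A_\kappa f(h))\to\ell(Af(h))$. The functions $Af$ and $A_\kappa f$ are right invariant under the stabilizer of $f$. Thus \eqref{first} is a finite sum, in which we may replace $A$ by $A_\kappa$ and take the limit outside.

In the integral for $A_\kappa f$, discard the null set of singular $X$ and substitute $X=J^{-1}Y^{-1}J$. Then $\|X\|=\|Y^{-1}\|$ and $dX=|\det Y|^{-n-1}dY$. By \eqref{bruhat},
\[
\ell\big(A_\kappa f(w\,\nn(Z))\big)=\int_{\|Y^{-1}\|\leq q^\kappa}W(YJ)\,\phi(Z-Y)\,|\det Y|^{s-\frac{n+1}2}\,dY.
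\]
For $Z\in\cL_\nu$ the integrand is supported in $\Omega_{\nu,\kappa}$. For $Y$ in this set,
\[
\int_{\cL_\nu}\phi(Z-Y)\,\psi(-Z_{nn})\,dZ=\psi(-Y_{nn}).
\]
Interchanging the two integrals, both over compact sets, gives the formula.
\end{proof}

\section{Analytic stability II: the critical point}\label{two}

Let $\pi,\pi',r,\chi$ be as in Proposition \ref{stab}, and let $\omega$ be the common central character. Put $d=\ord_F(2)$, $a=a(\chi)$ and $m=\lceil a/2\rceil$. The hypothesis $a\geq2r+4d$ gives
\begin{equation}\label{ineq}
r\leq m,\qquad m+r+2d\leq a\leq 2m.
\end{equation}
The map $x\mapsto\chi(1+x)$ is an additive character of $\fp^m$. Extend it to a character $\psi_0$ of $F$. Then $\psi_0$ is trivial on $\fp^a$ and non-trivial on $\fp^{a-1}$. We shall prove \eqref{goal} for
\[
\psi(x)=\psi_0(2x).
\]
This character is trivial on $\fp^{2m}$. It is non-trivial on $\fp^{2r-1}$, since $a-d\geq2r$.

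\subsection{Howe vectors}
Let $\overline B_r$ be the group of lower triangular matrices over $\fo$ with diagonal entries in $1+\fp^r$, and put
\[
\cO=F^\times\, U\,\overline B_r\subset G.
\]
The group $K_r$ is normal in $GL_n(\fo)$, and it lies in $U\overline B_r$ by the Iwahori factorization. Hence $\cO K_r=\cO$.

\begin{lemma}\label{howe}
There are $W\in\cW(\pi\otimes\chi,\psi)$ and $W'\in\cW(\pi'\otimes\chi,\psi)$ such that
\begin{enumerate}
\item[(i)] $W(1)=W'(1)=1$, and $W=W'$ on $\cO$;
\item[(ii)] for $T\in M_n(\fp^m)$, right translation by $1+T$ multiplies both $W$ and $W'$ by $\psi_0\big(\tr((1+2\,\tp e)T)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-zero right $K_r$--invariant function $W_0\in\cW(\pi,\psi)$. By the Iwasawa decomposition, after scaling $W_0$ and translating it by an element of $GL_n(\fo)$, we may assume that $W_0(t)=1$ for some $t=\diag(t_1,\dots,t_n)$. The function $W_1(g)=W_0(gt)$ satisfies $W_1(1)=1$ and is right invariant under $tK_rt^{-1}$.

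Evaluating $W_1$ at $1+xE_{i,i+1}$ shows that $\psi(x)=1$ for all $x\in(t_i/t_{i+1})\fp^r$. As $\psi$ is non-trivial on $\fp^{2r-1}$, this forces $t_i/t_{i+1}\in\fp^r$. It follows that $t^{-1}\overline B_rt\subset K_r$, and so
\begin{equation}\label{onO}
W_1(zu\bar b)=\omega(z)\psi(u)\qquad(z\in F^\times,\ u\in U,\ \bar b\in\overline B_r).
\end{equation}

Since $\psi$ is trivial on $\fp^{2m}$, the formula $\theta(k)=\psi(\sum_ik_{i,i+1})$ defines a character of $K_m$. Give $K_m$ volume $1$ and set
\[
W(g)=\chi(\det g)\int_{K_m}W_1(gk)\,\theta(k)^{-1}\,dk.
\]
Construct $W'$ from $\pi'$ in the same way.

By \eqref{onO} and the Iwahori factorization of $K_m$, we have $W_1=\theta$ on $K_m$. So $W(1)=1$, and likewise $W'(1)=1$. Since $\cO K_m=\cO$, formula \eqref{onO} shows that the restriction of $W$ to $\cO$ depends on $\pi$ only through $\omega$. This proves (i).

Right translation by $1+T$ multiplies $W$ and $W'$ by $\chi(\det(1+T))\,\theta(1+T)$. The first factor is $\psi_0(\tr T)$, because $\det(1+T)\equiv1+\tr T$ modulo $\fp^{2m}$. The second is $\psi_0(2\tr(\tp e\,T))$. This proves (ii).
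\end{proof}

\subsection{The Pascal matrix}
Define a linear map $D:\cS\to\cS$ and a matrix $Q\in\cS(\fo)$ by
\[
D(X)=X-eX-X\,\tp e,\qquad Q_{ij}=\binom{2n-i-j}{n-i}.
\]

\begin{lemma}\label{pascal}\leavevmode
\begin{enumerate}
\item[(i)] We have $\|D(X)\|=\|X\|$ for all $X\in\cS$, and $D(Q)=E_{nn}$.
\item[(ii)] If $Y\in\cS\cap G$ and $\|Y^{-1}-2Q\|\leq q^{-r-d}$, then $YJ\in\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $X\mapsto eX+X\,\tp e$ is nilpotent and preserves $\cS(\fo)$. So $D$ is an automorphism of this lattice, and hence an isometry. In coordinates $D(X)_{ij}=X_{ij}-X_{i+1,j}-X_{i,j+1}$, where entries with an index $n+1$ are zero. Thus $D(Q)=E_{nn}$ is Pascal's rule.

For (ii), Vandermonde's identity gives
\begin{align*}
(J^{-1}Q)_{ij}&=(-1)^{i-1}\binom{n+i-j-1}{i-1}=\binom{j-1-n}{i-1}\\
&=\sum_{k=1}^{i}\binom{-n}{i-k}\binom{j-1}{k-1}.
\end{align*}
That is, $J^{-1}Q=\bar uu$, where $\bar u$ and $u$ are lower and upper triangular unipotent integer matrices. In particular $Q\in GL_n(\fo)$. The hypothesis therefore says that $Y^{-1}\in K_r\cdot2Q$. Since $J$ normalizes $K_r$,
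\[
YJ\in\tfrac12Q^{-1}JK_r=\tfrac12u^{-1}\bar u^{-1}K_r\subset\cO K_r=\cO.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{stab}}
Take $W$ and $W'$ from Lemma \ref{howe}, and put
\[
\Phi(Y)=\big(W(YJ)-W'(YJ)\big)\,\psi(-Y_{nn})\,|\det Y|^{s-\frac{n+1}2}.
\]
Apply Proposition \ref{intrep} to $\pi\otimes\chi$ and $\pi'\otimes\chi$ with the same $\nu$. We see that \eqref{goal} follows if $\Phi$ has integral zero over every $\Omega_{\nu,\kappa}$.

For $Y\in\Omega_{\nu,\kappa}$ put
\[
X=Y^{-1},\qquad \beta=\max(1,\|X\|),\qquad \cS_Y=\{S\in\cS:\ \|S\|\leq q^{-m}/\beta\}.
\]
If $S\in\cS_Y$, then $S\in\cL_\nu$ and $Y+S=Y(1+XS)\in YK_m$. So the absolute value of the determinant and the norm of the inverse are constant on $Y+\cS_Y$. In particular $\cS_{Y+S}=\cS_Y$, and the balls $Y+\cS_Y$ partition the compact set $\Omega_{\nu,\kappa}$ into finitely many pieces. We show that $\Phi$ has integral zero on each.

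We have $(Y+S)J=YJ(1+T)$ with $T=J^{-1}XSJ\in M_n(\fp^m)$. By \eqref{J} and the symmetry of $X$ and $S$,
\[
\tr\big((1+2\,\tp e)T\big)=\tr\big((1-2e)XS\big)=\tr\big(D(X)S\big).
\]
Also $2S_{nn}=\tr(D(2Q)S)$ by Lemma \ref{pascal}(i). Lemma \ref{howe}(ii) now gives
\begin{equation}\label{phase}
\Phi(Y+S)=\Phi(Y)\,\psi_0\big(\tr(ZS)\big),\qquad\text{where } Z=D(X-2Q).
\end{equation}

Suppose first that $\|X-2Q\|\leq q^{-r-d}$. Then $YJ\in\cO$ by Lemma \ref{pascal}(ii), so $\Phi(Y)=0$ by Lemma \ref{howe}(i). By \eqref{phase}, $\Phi$ vanishes on the whole ball.

Suppose next that $\|X-2Q\|>q^{-r-d}$. Then
\[
\|Z\|=\|X-2Q\|\geq q^{1-r-d}\beta.
\]
This is clear if $\beta=1$, and if $\beta>1$ then $\|X-2Q\|=\beta$. Choose $i,j$, possibly equal, with $|Z_{ij}|=\|Z\|$. For $|x|\leq q^{-m}/\beta$, the matrix $S=x(E_{ij}+E_{ji})$ lies in $\cS_Y$, and $\tr(ZS)=2xZ_{ij}$. These values cover $\fp^{m+r+2d-1}$, which contains $\fp^{a-1}$ by \eqref{ineq}. So $S\mapsto\psi_0(\tr(ZS))$ is a non-trivial character of $\cS_Y$. By \eqref{phase}, the integral of $\Phi$ over the ball is again zero.

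This proves \eqref{goal}, and with it Proposition \ref{stab} and Theorem \ref{main}. \qed

\end{document}
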